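# Riemann–Roch congruences for zero-cycles over strictly henselian fields

Claude

*Autonomous unpublished manuscript*

## Introduction

The Chern numbers of a smooth projective variety satisfy congruences: the canonical class of a curve has even degree, $c_1^2+c_2$ is a multiple of $12$ for a surface, and so on. Each Chern number is the degree of a class of zero-cycles, and one may ask whether this class is itself divisible. Over an algebraically closed field it is, because the classes of degree $0$ on a connected variety form a divisible group. Over a general field the answer is negative already for a conic without rational points.

Over $\mathbb C((t))$, the canonical class of every curve is divisible by $2$, by a theorem of Atiyah [A]. Esnault, Levine and Wittenberg proved that the index of any proper scheme over this field divides the Euler characteristic of every coherent sheaf. They then asked whether Atiyah's theorem persists in higher dimension, and specifically whether the zero-dimensional component of the Todd class comes from an integral zero-cycle [ELW, Remark 2.8]. We answer this question affirmatively. More precisely, we show that every congruence among Chern numbers holds in the Chow group itself, torsion included.

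**Theorem.** — *Let $K$ be the fraction field of an excellent henselian discrete valuation ring whose residue field is algebraically closed of characteristic exponent $p$.*

1. *Let $X$ be a proper $K$-scheme and $\mathcal F$ a coherent sheaf on $X$. The zero-dimensional component $\tau_0(\mathcal F)\in \mathrm{CH}_0(X)_{\mathbb Q}$ of its Riemann–Roch class lies in the image of $\mathrm{CH}_0(X)[1/p]$. In particular, if $X$ is smooth, so does the zero-dimensional component of $\mathrm{td}(T_X)$.*

2. *Let $P\in\mathbb Z[c_1,\dots,c_d]$ be homogeneous of degree $d$, and let $m\ge 1$ divide the Chern number $P(M)$ of every smooth projective complex variety $M$ of dimension $d$. Let $X$ be a smooth projective $K$-scheme of pure dimension $d$. Then $P(T_X)\cap[X]$ is divisible in $\mathrm{CH}_0(X)$ by the prime-to-$p$ part of $m$. It is divisible by $m$ if $p=1$ or $p>d+1$.*

For example, over $\mathbb C((t))$ the class $c_1^2+c_2$ of a surface is divisible by $12$, and the class $c_1c_2$ of a threefold is divisible by $24$. In odd dimension $d$, both $c_1^d$ and $c_d$ are divisible by $2$.

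The closest earlier results are [ELW, Theorem 3.1 and Corollary 5], which are the degrees of the two statements above. Inverting $p$ cannot be avoided in general: in 4.3 we give a curve over $\mathbb Q_2^{\mathrm{nr}}$ for which both statements fail at $2$. We have no such example for odd $p$. We also do not address the $p$-primary part of the conjecture that the index divides coherent Euler characteristics [K, Conjecture 38].

**0.1.** The second statement is the more delicate one. Saito and Sato [SS] showed that, in the presence of a good model and away from $p$, the classes of degree $0$ form the sum of a divisible group and a finite group. Together with [ELW], this already yields the first statement for such varieties, although we have not seen this recorded.

For the second statement, the finite group matters. For a curve it is the prime-to-$p$ part of the component group of the Néron model of the Jacobian. It is invisible to the degree. In higher dimension it can also be invisible to the étale cohomology of $X$, as shown in [EW].

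**0.2.** Suppose that $X$ has a regular model whose special fibre has strict normal crossings. By [SS], a homomorphism $\mathrm{CH}_0(X)\to\mathbb Z/n$, with $n$ prime to $p$, is given by intersection with a vertical divisor $D$. This divisor has degree divisible by $n$ on every vertical curve. The same description is used in [EW].

We regard $D$ as a variety of dimension $d$ in its own right, so that its virtual Chern numbers satisfy the usual congruences. The virtual tangent bundles of $D$ and of the model differ by $\mathcal O(D)$. Every correction term is therefore the degree of $D$ on a vertical one-cycle, and vanishes modulo $n$. For $d=1$ this is the classical fact that $D\cdot(D+\omega)$ is even, where $\omega$ is the relative canonical class.

When no such model is known, we use Gabber's alterations, as in [ELW]. A dévissage of coherent sheaves then gives the first statement. It loses torsion, so for the second statement we use the generalized degree formula of Levine and Morel [LM] instead.

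**0.3.** Atiyah's theorem also says that an automorphism of finite order of a compact Riemann surface fixes a theta characteristic. Our theorem extends this form of the result as well: if $\sigma$ is an automorphism of finite order of a smooth projective complex variety $V$, then $P(T_V)\cap[V]$ is $m$ times a $\sigma$-invariant class.

In §1 we put the congruences in a form which makes sense in every characteristic and allows auxiliary vector bundles. Varieties with a good model are treated in §2, and the general case in §3. The consequences and the counterexample are in §4.

### Notations and conventions

- We fix an excellent henselian discrete valuation ring $R$, with fraction field $K$ and algebraically closed residue field $k$. The characteristic exponent of $k$ is $p$, so $p=1$ in characteristic $0$. The valuation ring $R'$ of a finite extension $K'/K$ is finite over $R$ and satisfies the same assumptions.

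- Chow groups and Chern classes are those of [F]; for schemes over $R$ see [F, §20.1]. Cycles on a proper $R$-scheme are graded by Krull dimension.

- We write $K^0$ and $G_0$ for the Grothendieck groups of vector bundles and of coherent sheaves. The Riemann–Roch transformation of [F, Theorem 18.3] is $\tau\colon G_0\to \mathrm{CH}_{*,\mathbb Q}$.

## 1. Riemann–Roch forms

**1.1.** Fix $s\ge0$ and symbols $\xi_0,\dots,\xi_s$. Let $\mathcal C$ be the graded polynomial ring over $\mathbb Z$ on variables $c_j(\xi_a)$ of degree $j\geq1$, and let $\widehat{\mathcal C}_{\mathbb Q}$ be the graded completion of $\mathcal C\otimes\mathbb Q$. If $x_1,x_2,\dots$ are the formal Chern roots of $\xi_a$, define $e_j(\xi_a)\in\widehat{\mathcal C}_{\mathbb Q}$ by
$$\sum_{j\ge0} e_j(\xi_a)u^j=\prod_i\bigl(1+u(e^{x_i}-1)\bigr).$$

Let $\xi$ be a virtual vector bundle of rank $r$ on a connected smooth projective variety. Substituting the Chern classes of $\xi$ gives
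$$e_j(\xi)=\mathrm{ch}\bigl(\gamma^j(\xi-r)\bigr).\tag{1.1.1}$$
Indeed, the generating series of both sides are multiplicative in $\xi$, and they agree on line bundles.

**Definition.** — A *Riemann–Roch form of degree $d$* is the component of degree $d$ of $z\cdot\mathrm{td}(\xi_0)$, where $z$ is a polynomial with integer coefficients in the $e_j(\xi_a)$. A *congruence of degree $d$* is a pair $(P,m)$, with $P\in\mathcal C_d$ and $m\ge1$, such that $P/m$ is a Riemann–Roch form of degree $d$.

Given virtual bundles $T$ and $E=(E_1,\dots,E_s)$, we write $P(T,E)$ for the result of substituting $T$ for $\xi_0$ and $E_a$ for $\xi_a$.

**1.2.** The following theorem shows that the pairs in the second statement of the Introduction are congruences in this sense, with $s=0$. Recall that smooth projective varieties generate the complex cobordism groups.

**Theorem** (Stong [St, Theorem 1], Hattori [Ha, Theorem I]). — *Let $Q\in\mathbb Q[c_1,\dots,c_d]$ be homogeneous of degree $d$. If the Chern number $Q(M)$ is an integer for every smooth projective complex variety $M$ of dimension $d$, then $Q$ is a Riemann–Roch form.*

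**1.3. Lemma.** — *Let $(P,m)$ be a congruence of degree $d$, and assume $p>d+1$. Write $m=p^bm'$ with $m'$ prime to $p$. Then $(P/p^b,m')$ is a congruence.*

*Proof.* In degrees at most $d$, the series $e^x$ and $x/(1-e^{-x})$ have coefficients in $\mathbb Z[1/(d+1)!]$. The same is therefore true of $P/m$. Hence $P/p^b=m'\cdot(P/m)$ has coefficients in $\mathbb Z[1/p]\cap\mathbb Z[1/(d+1)!]=\mathbb Z$. □

## 2. Varieties with a good model

**2.1.** A *good model* over $R$ is a regular equidimensional scheme $\mathcal X$, projective and flat over $R$, whose reduced special fibre is a strict normal crossings divisor.

In this section we fix a good model $\mathcal X$ of dimension $d+1$. Let $X$ be its generic fibre, which is regular but need not be smooth. Let $Y_1,\dots,Y_r$ be the irreducible components of the reduced special fibre. They are smooth and projective of dimension $d$ over $k$. Intersection with the Cartier divisor $Y_i$ defines a homomorphism $\mathrm{CH}_1(\mathcal X)\to\mathbb Z$, written $Z\mapsto Y_i\cdot Z$.

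The morphism $\mathcal X\to\operatorname{Spec}R$ is a local complete intersection. Let $T\in K^0(\mathcal X)$ be its virtual tangent bundle. It restricts to the virtual tangent bundle $T_X$ of $X$ over $K$. Computing the virtual tangent bundle of $Y_i\to\operatorname{Spec}R$ through $\mathcal X$ and through $\operatorname{Spec}k$, we get
$$T_{Y_i/k}-1=T|_{Y_i}-\mathcal O(Y_i)|_{Y_i}\qquad\text{in }K^0(Y_i).\tag{2.1.1}$$
We also fix $E_1,\dots,E_s\in K^0(\mathcal X)$.

**2.2.** Let $B$ be the graded completion of $\mathcal C\otimes\mathbb Q[y_1,\dots,y_r]$, where each $y_i$ has degree $1$. Let $J\subset B$ be the ideal generated by the $y_i$. For $\alpha\in B$, define $\alpha|_{Y_i}\in\mathrm{CH}^*(Y_i)_{\mathbb Q}$ by substituting $T$ for $\xi_0$, $E_a$ for $\xi_a$, and $c_1(\mathcal O(Y_j))$ for $y_j$.

**Lemma.** — *There is a linear map $\int\colon J\to\mathbb Q$ such that $\int y_i\alpha=\deg(\alpha|_{Y_i})$ for all $i$ and all $\alpha\in B$. It depends only on the component of degree $d+1$.*

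*Proof.* It is enough to check that the formula is unambiguous on monomials. For a monomial $y_iy_j\beta$ with $i\ne j$, both possible values equal the degree of $\beta$ on the transversal intersection $Y_i\cap Y_j$. □

**2.3.** The next proposition is the main computation. In it, $n$ need not be prime to $p$.

**Proposition.** — *Let $(P,m)$ be a congruence of degree $d$, and let $n$ divide $m$. Let $D=\sum a_iY_i$, with $a_i\in\mathbb Z$, be such that $D\cdot C\equiv0 \pmod n$ for every integral curve $C$ in the special fibre. Then*
$$D\cdot\bigl(P(T,E)\cap[\mathcal X]\bigr)\equiv0\pmod n.$$

*Proof.* Put $\delta=\sum a_iy_i$. Intersection with a Cartier divisor commutes with Chern classes, so the number in question is $\int\delta P$.

Let $\sigma\colon\widehat{\mathcal C}_{\mathbb Q}\to B$ be the graded ring homomorphism which fixes the Chern classes of $\xi_1,\dots,\xi_s$ and satisfies
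$$\sigma\bigl(c(\xi_0)\bigr)=c(\xi_0)(1+\delta)^{-1}.$$
Thus $\sigma$ replaces $T$ by $T-\mathcal O(D)$. In particular,
$$\delta\cdot\sigma\bigl(\mathrm{td}(\xi_0)\bigr)=(1-e^{-\delta})\,\mathrm{td}(\xi_0).$$

We first show that
$$\int\delta\,\sigma(P)\in m\mathbb Z.\tag{2.3.1}$$
Choose $z$ as in Definition 1.1, so that $P/m$ is the component of degree $d$ of $z\cdot\mathrm{td}(\xi_0)$. The element $1-e^{-\delta}$ belongs to the augmentation ideal of $\mathbb Z[e^{\pm y_1},\dots,e^{\pm y_r}]$. We may therefore write
$$1-e^{-\delta}=\sum_i(1-e^{-y_i})\,g_i,\qquad g_i\in\mathbb Z[e^{\pm y_1},\dots,e^{\pm y_r}].$$
By Lemma 2.2 and (2.1.1),
$$
\begin{aligned}
\frac1m\int\delta\,\sigma(P)
&=\int(1-e^{-\delta})\,\sigma(z)\,\mathrm{td}(\xi_0)\\
&=\sum_i\int y_i\cdot g_i\,\sigma(z)\,\mathrm{td}(\xi_0)\,\frac{1-e^{-y_i}}{y_i}\\
&=\sum_i\deg\Bigl(\bigl(g_i\,\sigma(z)\bigr)\big|_{Y_i}\cdot\mathrm{td}(T_{Y_i/k})\Bigr).
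\end{aligned}
$$
By (1.1.1), $(g_i\sigma(z))|_{Y_i}$ is the Chern character of an element $\rho_i\in K^0(Y_i)$. By the Hirzebruch–Riemann–Roch theorem, the last sum is $\sum_i\chi(Y_i,\rho_i)$. This is an integer, which proves (2.3.1).

Next, $\sigma(P)=P+\delta P'$ for some $P'\in\mathcal C[y_1,\dots,y_r]$, homogeneous of degree $d-1$ and with integer coefficients. Hence $P'$ defines an integral one-cycle class $C_i$ on each $Y_i$, and
$$\int\delta^2P'=\sum_ia_i\,(D\cdot C_i)\equiv0\pmod n$$
by the assumption on $D$. Subtracting this from (2.3.1) gives $\int\delta P\equiv0\pmod n$. □

**2.4.** To pass from vertical divisors to zero-cycles, we use the following result.

**Theorem** (Saito–Sato [SS, Theorem 1.16]; see also Bloch's appendix to [EW]). — *If $n$ is prime to $p$, the homomorphism*
$$\mathrm{CH}_1(\mathcal X)/n\longrightarrow(\mathbb Z/n)^r,\qquad Z\longmapsto(Y_i\cdot Z)_i,$$
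*is bijective.*

In [SS] the theorem is stated for the cycle class map to $H^{2d}(\mathcal X,\mu_n^{\otimes d})$. Proper base change identifies this group with $\bigoplus_iH^{2d}(Y_i,\mu_n^{\otimes d})=(\mathbb Z/n)^r$, and the cycle class map with the map above. For $d=0$ the statement is immediate.

**2.5. Corollary.** — *Let $X$ be the generic fibre of a good model of dimension $d+1$, and let $E_1,\dots,E_s\in K^0(X)$. Let $(P,m)$ be a congruence of degree $d$, and let $n$ be a divisor of $m$ prime to $p$. Then $P(T_X,E)\cap[X]\in n\,\mathrm{CH}_0(X)$.*

*Proof.* Since $\mathcal X$ is regular, the $E_a$ extend to $K^0(\mathcal X)$. Let $\varphi\colon\mathrm{CH}_0(X)\to\mathbb Z/n$ be a homomorphism. By Theorem 2.4, there is a divisor $D=\sum a_iY_i$ such that
$$\varphi(Z|_X)=D\cdot Z\bmod n\qquad\text{for all }Z\in\mathrm{CH}_1(\mathcal X).$$
A curve in the special fibre restricts to $0$ on $X$, so $D$ satisfies the hypothesis of Proposition 2.3. Taking $Z=P(T,E)\cap[\mathcal X]$, we find that $\varphi$ kills $P(T_X,E)\cap[X]$.

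An element of a $\mathbb Z/n$-module which is killed by every homomorphism to $\mathbb Z/n$ is zero. The corollary follows. □

## 3. The general case

**3.1.** We need Gabber's theorem in the following form.

**Theorem** (Gabber [ILO, Exp. X, Theorem 2.4]). — *Let $W$ be an integral proper $K$-scheme and $\ell$ a prime different from $p$. There exist a finite extension $K'/K$, a connected smooth projective $K'$-scheme $Y$ having a good model over $R'$, and a generically finite surjective $K$-morphism $Y\to W$ of degree prime to $\ell$.*

To obtain this form, use Chow's lemma to make $W$ projective, and apply the cited theorem to an integral projective model. It gives a regular projective $R'$-scheme with smooth generic fibre, whose reduced special fibre has normal crossings. Blowing up strata of the special fibre makes the crossings strict [dJ, 7.2].

Note that a good model over $R'$ is also a good model over $R$.

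**3.2. Proof of the first statement.** Let $\Lambda$ be the image of $\mathrm{CH}_0(X)$ in $\mathrm{CH}_0(X)_{\mathbb Q}$. Since $\Lambda[1/p]=\bigcap_{\ell\ne p}\Lambda_{(\ell)}$, it suffices to show that $\tau_0(G_0(X))\subset\Lambda_{(\ell)}$ for each prime $\ell\ne p$.

We use the dévissage of [ELW, Theorem 3.1]. The group $G_0(X)$ is generated by the classes $[\mathcal O_W]$ of integral closed subschemes. For each $W$, choose $f\colon Y\to W$ as in Theorem 3.1. The class $f_*[\mathcal O_Y]-\deg(f)[\mathcal O_W]$ comes from a proper closed subset of $W$. By induction on dimension, the classes $f_*[\mathcal O_Y]$ generate $G_0(X)_{(\ell)}$.

Put $e=\dim Y$. By [F, Theorem 18.3 and Corollary 18.3.1],
$$\tau_0\bigl(f_*[\mathcal O_Y]\bigr)=f_*\bigl(\mathrm{td}_e(T_Y)\cap[Y]\bigr),$$
where $T_Y$ is the virtual tangent bundle over $K$. Choose $m$ such that $P=m\cdot\mathrm{td}_e$ has integer coefficients. Then $(P,m)$ is a congruence.

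Let $n$ be the $\ell$-primary part of $m$. Corollary 2.5 gives $w\in\mathrm{CH}_0(Y)$ with $P(T_Y)\cap[Y]=nw$. The displayed class is then $(n/m)f_*w$, which belongs to $\Lambda_{(\ell)}$. □

**3.3.** We recall the properties of algebraic cobordism which we use. Let $F$ be a perfect field of characteristic exponent $c$, and let $\mathbb L$ be the Lazard ring.

Call a variety *standard* if it is a product of projective spaces and Milnor hypersurfaces. Standard varieties have smooth projective models over $\mathbb Z$, and their classes span $\mathbb L$.

To each quasi-projective $F$-scheme $X$ is attached a graded $\mathbb L[1/c]$-module $\Omega_*(X)$. It has push-forwards along projective morphisms and restrictions to open subschemes, which are linear and commute with each other. A smooth scheme $Y$ of pure dimension $e$ has a class $[Y]\in\Omega_e(Y)$, compatible with restriction. The following properties hold.

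- **(Ω1)** If $M$ is standard and $Y$ is smooth, then $\mathrm{pr}_*[M\times Y]=[M]\cdot[Y]$.
- **(Ω2)** For $Z\subset X$ closed, the sequence $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\setminus Z)$ is exact.
- **(Ω3)** If $W$ is integral, the colimit of $\Omega_*(U)$ over the smooth dense open subschemes $U\subset W$ is the free $\mathbb L[1/c]$-module on $[U]$.
- **(Ω4)** For every integral polynomial $Q$ in Chern classes, there are homomorphisms $\theta_Q\colon\Omega_*(X)\to\mathrm{CH}_*(X)[1/c]$ which commute with push-forward and restriction, and satisfy $\theta_Q[Y]=Q(T_Y)\cap[Y]$ for smooth $Y$.

For $c=1$, this is the theory of Levine and Morel; see [LM, Theorems 3.2.7, 4.3.7 and 7.1.3, and §4.4]. This case suffices when $K$ has characteristic $0$.

For $c>1$, take the part of bidegree $(2*,*)$ of the Borel–Moore homology represented by $\mathrm{MGL}[1/c]$. Its functoriality, (Ω1) and (Ω2) are in [L] and [D]. Property (Ω3) follows from Hoyois's theorem that $\mathbb L[1/c]\to\mathrm{MGL}_{2*,*}[1/c]$ is bijective over a field [Ho, Proposition 8.2]. The maps in (Ω4) are linear combinations of the components of $\mathrm{MGL}\to H\mathbb Z\wedge\mathrm{MGL}\simeq H\mathbb Z[b_1,b_2,\dots]$. Their values on fundamental classes are given by the Riemann–Roch theorem of [D].

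**3.4.** The following lemma is the generalized degree formula [LM, Theorem 4.4.7], with alterations in place of resolutions.

**Lemma.** — *Let $X$ be a reduced projective $F$-scheme and $\ell$ a prime different from $c$. For each integral closed subscheme $W\subset X$, let $Y_W\to W$ be a generically finite surjective morphism of degree prime to $\ell$, with $Y_W$ connected, smooth and projective. Then $\Omega_*(X)_{(\ell)}$ is spanned over $\mathbb Z_{(\ell)}$ by the push-forwards of the classes $[M\times Y_W]$ with $M$ standard.*

*Proof.* Let $\beta_W\in\Omega_*(X)$ be the push-forward of $[Y_W]$. By (Ω1), it suffices to show that the $\beta_W$ generate $\Omega_*(X)_{(\ell)}$ over $\mathbb L_{(\ell)}$. We use noetherian induction on $X$.

Let $\alpha\in\Omega_*(X)$, and let $W$ be an irreducible component of $X$. By (Ω3), there is a smooth dense open subscheme $U\subset W$, open in $X$, such that
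$$\alpha|_U=\lambda[U],\qquad\beta_W|_U=N[U],$$
with $\lambda\in\mathbb L[1/c]$ and $N\in\mathbb L_0[1/c]=\mathbb Z[1/c]$. Applying $\theta_1$ shows that $N$ is the degree of $Y_W\to W$, so $N$ is invertible in $\mathbb Z_{(\ell)}$.

By (Ω2), the class $\alpha-N^{-1}\lambda\beta_W$ comes from $X\setminus U$. The induction hypothesis applies to this closed subscheme. □

**3.5.** We can now prove the main result. By Theorem 1.2, its case $s=0$ is the second statement of the Introduction.

**Theorem.** — *Let $X$ be a smooth projective $K$-scheme of pure dimension $d$, let $E_1,\dots,E_s\in K^0(X)$, and let $(P,m)$ be a congruence of degree $d$. Then $P(T_X,E)\cap[X]$ is divisible in $\mathrm{CH}_0(X)$ by the prime-to-$p$ part of $m$. It is divisible by $m$ if $p=1$ or $p>d+1$.*

*Proof.* The last assertion follows from the first by Lemma 1.3. For the first, fix a prime $\ell\ne p$ and let $n$ be the $\ell$-primary part of $m$. It suffices to prove divisibility by $n$.

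Let $F$ be the perfect closure of $K$. Its finite subextensions have degree prime to $\ell$, so $\mathrm{CH}_0(X)/n\to\mathrm{CH}_0(X_F)/n$ is injective. We must therefore show that our class vanishes in $\mathrm{CH}_0(X_F)/n$.

**Step 1.** We construct varieties $Y_W$ as in Lemma 3.4. Let $W\subset X_F$ be an integral closed subscheme. It is the base change of an integral closed subscheme $W_1\subset X_{K_1}$, for some finite subextension $K_1$ of $F/K$. Apply Theorem 3.1 over $K_1$ to get $K'$ and $Y\to W_1$.

Let $F'$ be the perfect closure of $K'$, and put $Y_W=Y\otimes_{K'}F'$. The extension $F'/F$ is finite and separable, so $Y_W$ is connected, smooth and projective over $F$. It maps to $W=W_1\otimes_{K_1}F$.

The function fields of $Y_W$ and $W$ are purely inseparable over those of $Y$ and $W_1$. Hence $Y_W\to W$ and $Y\to W_1$ have the same separable degree. In particular, the degree of $Y_W\to W$ is prime to $\ell$.

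**Step 2.** Write $P=\sum_\nu P'_\nu\,Q_\nu$ with homogeneous factors, where $Q_\nu$ involves only $\xi_0$ and $P'_\nu$ involves only $\xi_1,\dots,\xi_s$. Define
$$\Theta\colon\Omega_d(X_F)_{(\ell)}\longrightarrow\mathrm{CH}_0(X_F)/n,\qquad\Theta(\alpha)=\sum_\nu P'_\nu(E)\cap\theta_{Q_\nu}(\alpha),$$
taking the zero-dimensional component. Let $g\colon Z\to X_F$ be a morphism with $Z$ smooth and projective of pure dimension $d$. By (Ω4) and the projection formula,
$$\Theta(g_*[Z])=g_*\bigl(P(T_Z,g^*E)\cap[Z]\bigr).\tag{3.5.1}$$
In particular, our class is $\Theta[X_F]$. It is enough to prove that $\Theta=0$.

**Step 3.** By Lemma 3.4, we only need to evaluate (3.5.1) for $Z=M\times Y_W$, with $M$ standard and $\dim Z=d$. In the notation of Step 1, $Z$ is the base change to $F'$ of the $K'$-scheme $M\times Y$, and $g^*E$ is pulled back from $M\times Y$.

The product of a smooth projective model of $M$ with a good model of $Y$ is a good model of $M\times Y$ over $R'$. By Corollary 2.5 over $K'$, the class $P(T_{M\times Y},E)\cap[M\times Y]$ is divisible by $n$. So is its pull-back to $Z$, and (3.5.1) vanishes. □

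## 4. Consequences and a counterexample

**4.1.** Take $s=0$. Through Chern numbers, $\mathbb L_d$ is a subgroup of finite index in $\mathcal C_d^\vee=\operatorname{Hom}(\mathcal C_d,\mathbb Z)$. For $X$ smooth and projective of pure dimension $d$ over $K$, the map $P\mapsto P(T_X)\cap[X]$ is an element
$$b(X)\in\mathcal C_d^\vee\otimes\mathrm{CH}_0(X).$$
Its degree is the cobordism class of $X$. By [ELW, Theorem 4], that class is divisible in $\mathbb L$ by the prime-to-$p$ part of the index. The following corollary lifts this to zero-cycles.

**Corollary.** — *After inverting $p$, the element $b(X)$ lies in the image of $\mathbb L_d\otimes\mathrm{CH}_0(X)$.*

*Proof.* Choose a basis $(P_i)$ of $\mathcal C_d$, with dual basis $(P_i^\vee)$, and integers $m_i\ge1$ such that the $m_iP_i^\vee$ form a basis of $\mathbb L_d$. Each $(P_i,m_i)$ is a congruence by Theorem 1.2. By Theorem 3.5, we have $P_i(T_X)\cap[X]=m_iz_i$ with $z_i\in\mathrm{CH}_0(X)[1/p]$. Then $b(X)=\sum_i m_iP_i^\vee\otimes z_i$. □

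**4.2. Corollary.** — *Let $V$ be a smooth projective variety of dimension $d$ over $k$, and let $\sigma$ be a $k$-automorphism of $V$ of finite order. Let $(P,m)$ be a congruence of degree $d$ with $s=0$, and let $m'$ be the prime-to-$p$ part of $m$. There is $z\in\mathrm{CH}_0(V)$ such that $\sigma^*z=z$ and $m'z=P(T_V)\cap[V]$.*

*Proof.* Let $G$ be the group generated by $\sigma$. By Kummer and Artin–Schreier–Witt theory, $k((t))$ has a Galois extension $L$ with group $G$. Let $X$ be the quotient of $V_L$ by the diagonal action. It is smooth and projective over $k((t))$, and $X_L=V_L$.

By Theorem 3.5, we have $P(T_X)\cap[X]=m'w$ for some $w\in\mathrm{CH}_0(X)$. The pull-back of $w$ to $V_L$ is $G$-invariant.

Consider the specialization map $\mathrm{CH}_0(V_L)\to\mathrm{CH}_0(V)$ attached to $V\times\operatorname{Spec}\mathcal O_L$. It is $G$-equivariant and preserves the Chern classes of the tangent bundle [F, §20.3]. Since $G$ acts trivially on the residue field of $L$, the specialization of $w_L$ is the required class. □

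**4.3.** Finally, we show that the residue characteristic must be inverted, even for varieties which have a good model and a rational point.

**Proposition.** — *Let $K=\mathbb Q_2^{\mathrm{nr}}$, and let $C$ be the smooth projective curve of genus $2$ defined by*
$$y^2=(x^2-1)^3-2.$$
*The canonical class $\omega$ is not divisible by $2$ in $\mathrm{CH}_0(C)$. Moreover, $\mathrm{td}_1(T_C)=-\omega/2$ does not lie in the image of $\mathrm{CH}_0(C)\otimes\mathbb Z_{(2)}$.*

*Proof.* Let $\zeta\in K$ be a primitive cube root of unity. Put $K'=K(\varpi)$ with $\varpi^3=2$, and $u_i=1+\zeta^i\varpi$ for $i=0,1,2$. The six branch points of $C$ are the $\pm\sqrt{u_i}$.

A square in $K'$ which is congruent to $1$ modulo $\varpi$ is congruent to $1$ modulo $\varpi^2$. Hence none of the $u_i$, and none of the $u_iu_j$ with $i\ne j$, is a square in $K'$. It follows that $G=\operatorname{Gal}(\overline K/K)$ is transitive on the branch points. It also follows that, for $i\ne j$, some $h_{ij}\in G$ fixes $\sqrt{u_i}$ and changes the sign of $\sqrt{u_j}$.

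On $C_{\overline K}$, the following standard correspondences are $G$-equivariant:

- non-zero $2$-torsion classes correspond to pairs of branch points;
- odd theta characteristics correspond to branch points;
- even theta characteristics correspond to partitions of the branch points into two triples.

By transitivity, $G$ fixes no point and no pair. Suppose that it fixes a partition. Each $h_{ij}$ fixes a branch point, so it preserves both triples. Then $\sqrt{u_j}$ and $-\sqrt{u_j}$ lie in the same triple for every $j$. This is impossible, since a triple has odd cardinality.

The group $\mathrm{CH}_0(C)=\operatorname{Pic}(C)$ injects into $\operatorname{Pic}(C_{\overline K})^G$. It therefore has no $2$-torsion, and $\omega$ is not divisible by $2$ in it.

If $\omega/2$ came from $\mathrm{CH}_0(C)\otimes\mathbb Z_{(2)}$, then $N\omega-2z$ would be torsion for some odd $N$ and some $z\in\mathrm{CH}_0(C)$. This element would have odd order, and so would be divisible by $2$. Then $\omega$ would be divisible by $2$, a contradiction. □

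## References

[A] M. F. Atiyah, *Riemann surfaces and spin structures*, Ann. Sci. École Norm. Sup. (4) **4** (1971), 47–62.

[D] F. Déglise, *Bivariant theories in motivic stable homotopy*, Doc. Math. **23** (2018), 997–1076.

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS **83** (1996), 51–93.

[ELW] H. Esnault, M. Levine, O. Wittenberg, *Index of varieties over Henselian fields and Euler characteristic of coherent sheaves*, J. Algebraic Geom. **24** (2015), 693–718. Numbering follows arXiv:1207.1883.

[EW] H. Esnault, O. Wittenberg, *On the cycle class map for zero-cycles over local fields*, with an appendix by S. Bloch, Ann. Sci. École Norm. Sup. (4) **49** (2016), 483–520.

[F] W. Fulton, *Intersection theory*, second edition, Springer, 1998.

[Ha] A. Hattori, *Integral characteristic numbers for weakly almost complex manifolds*, Topology **5** (1966), 259–280.

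[Ho] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. reine angew. Math. **702** (2015), 173–226.

[ILO] L. Illusie, Y. Laszlo, F. Orgogozo (eds.), *Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents*, Astérisque **363–364** (2014).

[K] J. Kollár, *Esnault–Levine–Wittenberg indices*, arXiv:1312.3923.

[L] M. Levine, *Oriented cohomology, Borel–Moore homology, and algebraic cobordism*, Michigan Math. J. **57** (2008), 523–572.

[LM] M. Levine, F. Morel, *Algebraic cobordism*, Springer, 2007.

[SS] S. Saito, K. Sato, *A finiteness theorem for zero-cycles over $p$-adic fields*, with an appendix by U. Jannsen, Ann. of Math. (2) **172** (2010), 1593–1639.

[St] R. E. Stong, *Relations among characteristic numbers I*, Topology **4** (1965), 267–281.
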